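\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}

\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\height}{ht}
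\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sd}{s_{\dd\sigma}}

\title{Existence and positivity of the differential symmetric signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the limit defining the differential symmetric signature of Brenner and Caminata always exists, and that it is either $0$ or $1/|H|$ for a finite linearly reductive group scheme $H$. For a positively graded domain of characteristic zero we determine it completely: it is $1/|G|$ for the invariant ring of a finite small group $G$, and $0$ for every other ring. The same alternative holds for singularities of characteristic zero which are log canonical in codimension two, and for strongly F-regular singularities which are tame quotients in codimension two. We also obtain the value $0$ for invariant rings of modular small groups, and for all singular complete intersections which are regular in codimension two.
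\end{abstract}

\maketitle

\section*{Introduction}

The F-signature $s_F(R)$ of a local ring of prime characteristic, defined by Huneke and Leuschke \cite{HL02}, is the asymptotic proportion of free summands in the Frobenius push-forwards of $R$. Two theorems are at the base of its theory. Tucker \cite{Tuc12} proved that the limit exists, and Aberbach and Leuschke \cite{AL03} proved that it is positive exactly for strongly F-regular rings.

Looking for a similar invariant in every characteristic, Brenner and Caminata \cite{BC17} replaced Frobenius push-forwards by reflexive symmetric powers. For a module $M$ of positive rank over a local or graded domain $R$, put
\[
s(M)=\lim_{N\to\infty}\frac{\sum_{q=0}^N\frk_R\Sym^q_R(M)^{**}}{\sum_{q=0}^N\rank_R\Sym^q_R(M)^{**}},
\]
where $\frk_R$ is the maximal rank of a free summand. The \emph{differential symmetric signature} is $\sd(R)=s(\Omega_{R/k})$, and the \emph{syzygy symmetric signature} is $s(\Syz^{\dim R}_R(k))$. The existence of these limits was left open in \cite{BC17}.

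Since then they have been computed for particular families. Kleinian singularities and cones over plane cubics are treated in \cite{BC17}, and cyclic quotient surfaces in \cite{CK16}. The main theorem of \cite{BC19} states that
\[
\sd\big(k[t_1,\dots,t_d]^G\big)=\frac1{|G|}
\]
if $G\subseteq\GL(d,k)$ is a finite small group and $\chara k\nmid|G|$. The same paper obtains the value $0$ for homogeneous isolated hypersurface singularities of dimension at least three whose degree is invertible in $k$. Brenner, Jeffries and N\'u\~nez-Betancourt \cite[Section 8]{BJNB19} compare $\sd$ with their differential signature.

In this paper we prove counterparts of the theorems of Tucker and of Aberbach and Leuschke. The first one (Theorem \ref{thm:dichotomy} and Corollary \ref{cor:existence}) says that over any Noetherian local domain containing a field, and for any finitely generated module $M$ of positive rank, \emph{the limit $s(M)$ exists and}
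\[
s(M)\in\{0\}\cup\{1,\tfrac12,\tfrac13,\dots\}.
\]
It is positive precisely when, after completing and extending the residue field, $M$ is trivialized outside a closed subset of depth at least two by a torsor under a finite linearly reductive group scheme.

The second one (Theorem \ref{thm:main}) is a converse to the main theorem of \cite{BC19}. Let $R$ be the local ring of a closed point of a variety over an algebraically closed field $k$, and assume one of the following:
\begin{itemize}
\item[(a)] $\chara k=0$ and $R$ is the local ring at the vertex of a positively graded domain;
\item[(b)] $\chara k=0$ and $R$ is log canonical in codimension two;
\item[(c)] $\chara k>0$, $R$ is strongly F-regular, and it has tame quotient singularities in codimension two.
\end{itemize}
Then
\[
\sd(R)=\begin{cases}1/|G|&\text{if $R$ is a tame quotient singularity with small group $G$,}\\ 0&\text{otherwise.}\end{cases}
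\]
In (a) nothing is assumed about the singularities, not even normality. The conditions in codimension two are automatic for isolated singularities of dimension at least three. Some hypothesis is needed, because a singular ring with free derivation module has signature $1$. Such rings are classical in positive characteristic \cite{Lip65}, and a complex one is constructed in the recent preprint \cite{OAI26}, on which none of our proofs depend. In characteristic zero, these rings and their finite quotients are the only possible exceptions (Corollary \ref{cor:char0}).

We also extend both computations of \cite{BC19}. For a small group of order divisible by the characteristic the signature is $0$ (Theorem \ref{thm:quotient}). It is $0$ as well for every singular complete intersection which is regular in codimension two, graded or not, in any characteristic (Theorem \ref{thm:ci}).

Our method is to attach a structure group to $M$. In characteristic zero this is the minimal reductive structure group of a vector bundle, which goes back to Bogomolov \cite{Bog94} and was constructed in the generality needed here by O'Sullivan \cite{OSu15}, using tensor categories. We give a construction by invariant theory which works in all characteristics, adapting the proof of Luna's slice theorem \cite{Lun73}. To pass from a finite structure group to a quotient singularity we use, in characteristic zero, the cases of the Lipman--Zariski problem settled in \cite{Hoc77,Fle88,Dru14,GK14}. In positive characteristic, where Graf \cite{Gra22} has studied surfaces, we prove the required smoothness criterion in Proposition \ref{prop:LZp}.

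Section \ref{sec:prelim} contains some reductions. In Section \ref{sec:modules} we construct the structure group and prove that the limit exists. Section \ref{sec:quotient} characterizes quotient singularities. Section \ref{sec:ci} treats complete intersections and ends with examples concerning the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field, and $p$ denotes its characteristic when this is positive. Varieties are integral. A \emph{positively graded} algebra is a finitely generated $\mathbb N$-graded $k$-algebra with $R_0=k$. We write $(-)^*=\Hom_R(-,R)$. For a finitely generated module $M$ of rank $r\geq1$ we put
\[
a_q=\frk_R\Sym^q_R(M)^{**},\qquad b_q=\binom{q+r-1}{r-1},
\]
so that $s(M)=\lim_N\sum_{q\leq N}a_q/\sum_{q\leq N}b_q$. Since $b_N/\sum_{q\leq N}b_q=r/(N+r)$, we have $s(M)=0$ as soon as
\begin{equation}\label{eq:small}
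\sum_{q=0}^Na_q\leq b_N\quad\text{for all }N.
\end{equation}

\begin{Lemma}\label{lem:pairing}
Let $M$ be a finitely generated module over a Noetherian local ring $(R,\mm)$. Then $\frk_RM$ is the rank of the evaluation pairing
\[
M/\mm M\times M^*/\mm M^*\longrightarrow R/\mm .
\]
The numbers $a_q$ are unchanged by flat local extensions of Noetherian local rings. For a graded module over a positively graded algebra, they are unchanged by localization at the irrelevant ideal.
\end{Lemma}

\begin{proof}
The pairing has rank at least $a$ if and only if there are $m_1,\dots,m_a\in M$ and $\varphi_1,\dots,\varphi_a\in M^*$ with $\det(\varphi_j(m_i))$ a unit, that is, if and only if $R^a$ is a summand of $M$. Duals and symmetric powers commute with flat base change, and the rank of a pairing does not change under field extension. In the graded case the $m_i$ and $\varphi_j$ can be chosen homogeneous.
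\end{proof}

The numbers $a_q$ do not change when $M$ is divided by its torsion. The next lemma is what allows us to dispense with normality.

\begin{Lemma}\label{lem:depthone}
Let $M$ be a finitely generated torsion-free module of rank $r\geq 1$ over a Noetherian local domain $R$. If $M_\pp$ is not free for some prime $\pp$ with $\depth R_\pp\leq1$, then \eqref{eq:small} holds.
\end{Lemma}

\begin{proof}
Free ranks do not decrease under localization, so we may assume that $\pp=\mm$ and $\depth R=1$. There is then an element $z\notin R$ of the fraction field with $z\mm\subseteq R$. If a finitely generated module $L$ has no free summand, then all its linear forms take values in $\mm$, so $zL^*\subseteq L^*$. Hence $L^*$ has no free summand: if $\psi\in L^{**}$ and $\psi(\varphi)=1$, then $z=\psi(z\varphi)\in R$. Applying this twice, we get $a_q=\frk_R\Sym^q(M)$.

Write $M=R^f\oplus M'$, where $M'$ has no free summand. Then $f\leq r-1$. For $j\geq1$ the module $\Sym^j(M')$ has no free summand either (compare \cite[Lemma 3.4]{BC19}). Indeed, if $\varphi(m_1\cdots m_j)$ is a unit, then $m\mapsto\varphi(m_1\cdots m_{j-1}m)$ is a surjection $M'\to R$. So $a_q$ is the number of monomials of degree $q$ in $f$ variables, and $\sum_{q\leq N}a_q=\binom{N+f}{f}\leq b_N$.
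\end{proof}

These two lemmas will reduce everything to the following situation.

\begin{Setting}\label{setting}
$(R,\mm)$ is a Henselian Noetherian local $k$-algebra with residue field $k$, not necessarily a domain. $U\subseteq\Spec R$ is an open set containing all primes $\pp$ with $\depth R_\pp\leq1$. $M$ is a finitely generated module such that $E=\widetilde M|_U$ is locally free of rank $r\geq1$.
\end{Setting}

In this setting $\Gamma(U,\OO_U)=R$. The dual of a finitely generated module is the kernel of a map of finite free modules, so it coincides with its module of sections over $U$. Every vector bundle $\mathcal F$ on $U$ is the restriction of such a dual. It follows that $\Gamma(U,\mathcal F)$ is finitely generated, and that
\begin{equation}\label{eq:sections}
\Gamma(U,\mathcal F)^*=\Gamma(U,\mathcal F^\vee),\qquad \Sym^q_R(M)^{**}=\Gamma(U,\Sym^qE).
\end{equation}

The order of a finite group scheme $H$ is $|H|=\dim_kk[H]$. In characteristic zero $H$ is a finite group, hence linearly reductive. In characteristic $p$, it is linearly reductive if and only if its identity component $H^\circ$ is diagonalizable and $p\nmid|H/H^\circ|$. Otherwise it contains $\mathbb Z/p$ or $\alpha_p$ \cite[IV, \S3, no.~3]{DG70}. We end this section with the count made in the proof of \cite[Theorem 2.8]{BC19}, extended to group schemes.

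\begin{Lemma}\label{lem:hilbert}
Let $V$ be a vector space of dimension $r\geq1$, and let $H\subseteq\GL(V)$ be finite and linearly reductive. Then
\[
|H|\sum_{q\leq N}\dim_k(\Sym^qV)^H=\sum_{q\leq N}b_q+O(N^{r-1}).
\]
\end{Lemma}

\begin{proof}
Let $T=\Sym V$. The weights of $V$ generate the character group of $H^\circ$, so every character occurs in the domain $T$. Hence $T$ has rank $|H^\circ|$ over $T^{H^\circ}$. This extension is purely inseparable, so $H(k)\cong H/H^\circ$ acts faithfully on $T^{H^\circ}$. Thus $T$ is finite of rank $|H|$ over $T^H$. Choose a graded free $T^H$-submodule $T'\subseteq T$ of that rank. The quotient $T/T'$ is killed by a non-zero form, so its part of degree at most $N$ has dimension $O(N^{r-1})$. Finally, a shift of the grading of $T^H$ changes the partial sums of its Hilbert function by $O(N^{r-1})$.
\end{proof}

\section{Symmetric signature of modules}\label{sec:modules}

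Unless stated otherwise, in this section we work in Setting \ref{setting}. We put $V=k^r$ and $\GG=\GL(V)$. A \emph{$\GG$-algebra} is a commutative $k$-algebra with a rational action of $\GG$ by automorphisms, and \emph{stable} means stable under $\GG$. For subspaces of rational modules, stability can be tested on $\GG(k)$.

\subsection{The structure group}

We use geometric reductivity in the following form \cite[Appendix to Chapter 1]{MFK94}: if $C\to C'$ is a surjection of $\GG$-algebras, then every invariant of $C'$ has a power in the image of $C^\GG$. No finite generation is needed for this, nor for the next lemma. For part (2) in characteristic zero, see Magid \cite{Mag87}.

\begin{Lemma}\label{lem:orbit}
Let $C$ be a $\GG$-algebra such that $C^\GG$ is local with residue field $k$.
\begin{enumerate}
\item There is a largest proper stable ideal $J\subset C$. In particular, every non-empty closed stable subset of $\Spec C$ contains $\Spec C/J$.
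\item The image of $C^\GG$ in $C/J$ is $k$, and $\Spec C/J\cong\GG/H$ for a closed subgroup scheme $H\subseteq\GG$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $I,I'$ are proper stable ideals with $I+I'=C$. The invariant idempotent $(1,0)\in C/I\times C/I'$ lifts to some $c\in C^\GG$. Then $c\in I'$ and $1-c\in I$. This is absurd, because one of these elements is a unit. So the sum of all proper stable ideals is proper.

(2) The algebra $B=C/J$ has no stable ideals other than $0$ and $B$, so it is reduced. It is the union of its finitely generated stable subalgebras, whose minimal primes are stable because $\GG$ is connected. If one of these subalgebras were not a domain, it would contain two non-zero stable ideals with product zero, and both would generate the unit ideal of $B$. Hence $B$ is a domain. Let $K$ be its fraction field.

The ideal of denominators of an invariant element of $K$ is stable, so $K^{\GG(k)}=B^\GG$. This field is integral over the image of $C^\GG$. That image is therefore a field, hence equal to $k$, and so $K^{\GG(k)}=k$. By Rosenlicht's theorem, the spectrum of every finitely generated stable subalgebra $B_i\subseteq B$ has a dense open orbit $O_i$. An inclusion $B_i\subseteq B_j$ induces a surjection $O_j\to O_i$.

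Some such subalgebra $B_0$ has fraction field $K$. Otherwise there would be an infinite chain of them with strictly increasing fraction fields. The stabilizers of compatible $k$-points of the open orbits would form a strictly decreasing chain of closed subschemes of $\GG$, which is impossible.

The ideal of $\Spec B_0\setminus O_0$ is non-zero and stable, so it generates the unit ideal in every sufficiently large $B_i\supseteq B_0$. For these $B_i$ we obtain an equivariant birational morphism $\Spec B_i\to O_0$. It is an isomorphism over a non-empty open set, hence over all translates of that set, hence everywhere. So the large $B_i$ all coincide, and $\Spec B\cong O_0$.
\end{proof}

Let $P\to U$ be the frame bundle of $E$. It is a $\GG$-torsor with $E=P\times^\GG V$. The ring
\[
C=\Gamma(P,\OO_P)
\]
is a $\GG$-algebra with $C^\GG=R$, so Lemma \ref{lem:orbit} applies to it. We fix a $k$-point $x$ of the orbit $O=\Spec C/J$.

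\begin{Def}
The \emph{structure group} of $M$ is the scheme-theoretic stabilizer $H\subseteq\GL(V)$ of $x$. It is well defined up to conjugation.
\end{Def}

For a finite-dimensional representation $W$ of a group scheme $K$, let $\tau_K(W)$ be the rank of the pairing $W^K\times(W^\vee)^K\to k$. This is the maximal dimension of a trivial direct summand of $W$.

\begin{Lemma}\label{lem:upper}
Let $W$ be a finite-dimensional representation of $\GG$, and let $E_W=P\times^\GG W$. Then
\[
\frk_R\Gamma(U,E_W)\leq\tau_H(W).
\]
If $\chara k=0$, then $H$ is reductive and both sides are equal to $\dim_kW^H$.
\end{Lemma}

\begin{proof}
We have $\Gamma(U,E_W)=(C\otimes W)^\GG$, and by \eqref{eq:sections} its dual is $(C\otimes W^\vee)^\GG$. Evaluation at $x$ maps these modules to $W^H$ and $(W^\vee)^H$, and on $R$ it is the residue map. So the pairing of Lemma \ref{lem:pairing} factors through $W^H\times(W^\vee)^H$, which gives the inequality.

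In characteristic zero, taking $\GG$-invariants is exact. Hence $(C\otimes W)^\GG\to(k[\GG/H]\otimes W)^\GG=W^H$ is onto, and likewise for $W^\vee$. This gives equality. Since $\GG/H$ is affine, $H$ is reductive by Matsushima's criterion, and $\tau_H(W)=\dim_kW^H$.
\end{proof}

\begin{Lemma}\label{lem:growth}
Let $H\subseteq\GL(V)$ be a closed subgroup scheme which is infinite or not linearly reductive. Then $\sum_{q\leq N}\tau_H(\Sym^qV)\leq b_N$ for all $N$.
\end{Lemma}

\begin{proof}
We have $\tau_H\leq\tau_K$ for every subgroup scheme $K\subseteq H$. We choose a suitable $K$ and write $A=(\Sym V)^K$.

If $\dim H>0$, let $K=(H^\circ)_{\mathrm{red}}$ and let $v\in V$ be a vector not fixed by $K$. Its orbit is infinite, so $v$ is transcendental over $A$. Therefore the sum $\sum_{q\leq N}A_qv^{N-q}\subseteq\Sym^NV$ is direct, and $\sum_{q\leq N}\dim A_q\leq b_N$.

If $H$ is finite, let $K$ be $\mathbb Z/p$ or $\alpha_p$. Representations of $K$ are modules over $k[D]/(D^p)$, and the invariants are the kernel of $D$. Here $D=\sigma-1$ for a generator $\sigma$ in the first case, and $D$ acts on $\Sym V$ as a derivation in the second. In both cases $D$ is $A$-linear. As $D$ is non-zero and nilpotent on $V$, there is $v\in V$ with $w=Dv\neq0$ and $Dw=0$. Every invariant linear form on $\Sym^qV$ vanishes on the image of $D$, and in particular on $wA_{q-1}=D(vA_{q-1})\subseteq A_q$. Hence
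\[
\tau_K(\Sym^qV)\leq\dim A_q-\dim A_{q-1}.
\]
The sum over $q\leq N$ is at most $\dim A_N\leq b_N$.
\end{proof}

\subsection{Local covers}

\begin{Def}
Let $K\subseteq\GL(V)$ be a finite subgroup scheme, and let $Q\to U$ be a $K$-torsor with $E\cong Q\times^KV$. The ring $S=\Gamma(Q,\OO_Q)$ is a \emph{local $K$-cover} for $M$ if it is local and its closed point is fixed by the group scheme $K$.
\end{Def}

For any such torsor, $S$ is the module of sections of a vector bundle of rank $|K|$ on $U$. So $S$ is finite over $R$, we have $S^K=R$, and $Q$ is the preimage of $U$ in $\Spec S$. The pull-back of $E$ to $Q$ is free. Moreover $P=\GG\times^KQ$, so that
\begin{equation}\label{eq:induced}
C=(k[\GG]\otimes S)^K,\qquad\Spec C=\GG\times^K\Spec S.
\end{equation}

\begin{Lemma}\label{lem:recognition}
If $M$ has a local $K$-cover, then $K$ is the structure group of $M$.
\end{Lemma}

\begin{proof}
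By \eqref{eq:induced}, the fixed point of $\Spec S$ gives an equivariant closed immersion $\GG/K\to\Spec C$. Its ideal is maximal among the proper stable ideals, so it is $J$.
\end{proof}

The converse holds for linearly reductive groups. The proof follows that of Luna's slice theorem and fundamental lemma \cite{Lun73}; see \cite{AHR20} for slices with non-reduced stabilizers. We give it in full because our rings are not of finite type over $k$.

\begin{Prop}\label{prop:slice}
If the structure group $H$ of $M$ is finite and linearly reductive, then $M$ has a local $H$-cover.
\end{Prop}

\begin{proof}
Choose a finite-dimensional stable subspace $W\subseteq C$ whose image generates the $k$-algebra $C/J$. Let $Y$ be the spectrum of the subalgebra $R[W]\subseteq C$, and let $\mathbb A=\Spec\Sym W$. Then $Y$ is closed in $\mathbb A\times\Spec R$, and $O$ embeds as a closed orbit in both $Y$ and $\mathbb A$. We still write $x$ for its chosen point. By Lemma \ref{lem:orbit}, every non-empty closed stable subset of $Y$ contains $O$. Since $\dim O=\dim\GG$, the orbit $O$ is not in the closure of any other orbit of the closed fibre of $Y\to\Spec R$. Hence this fibre is $O$ as a set.

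\emph{Step 1: a slice.} Let $L$ be an $H$-stable complement of the tangent space $T_xO$ in the vector space $\mathbb A$. The action map $\GG\times^H(x+L)\to\mathbb A$ is a morphism of smooth varieties of the same dimension. The image of its differential at $[1,x]$ contains $T_xO$ and $L$, so it is \'etale at that point. Let $Z=Y\times_{\mathbb A}(x+L)$. By base change, $\GG\times^HZ\to Y$ is \'etale at $[1,x]$.

The point $x$ is isolated in $O\cap(x+L)$, hence in the closed fibre of $Z\to\Spec R$. As $R$ is Henselian, the connected component of $x$ in $Z$ is the spectrum of a finite local $R$-algebra $S_0$. This component is $H$-stable. Put
\[
X=\GG\times^H\Spec S_0=\Spec D,\qquad D=(k[\GG]\otimes S_0)^H .
\]
The algebra $D$ is of finite type over $R$, and $D^\GG=S_0^H$. Let $\varphi\colon X\to Y$ be the action map. It sends the orbit $O'$ of $[1,x]$ isomorphically onto $O$.

The preimage in $\GG\times\Spec S_0$ of a closed stable subset of $X$ is the product of $\GG$ with a closed subset of $\Spec S_0$. Since $S_0$ is local, every non-empty closed stable subset of $X$ contains $O'$. Applying this to the non-\'etale locus, we see that $\varphi$ is \'etale.

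\emph{Step 2: $\varphi$ is an isomorphism.} By Zariski's Main Theorem, $X$ is open in $X'=\Spec D'$ for every sufficiently large subalgebra $D'\subseteq D$ which is finite over $R[W]$. The integral closure of $R[W]$ in $D$ is stable, so we may take $D'$ stable. The ring $(D')^\GG$ is an $R$-subalgebra of $S_0$, hence local with residue field $k$. Thus Lemma \ref{lem:orbit} applies to $D'$.

The preimage of $O$ in $X'$ is finite over $O$. All its orbits have dimension $\dim\GG$, so they are closed. By Lemma \ref{lem:orbit} the only one is $O'$, and every non-empty closed stable subset of $X'$ contains $O'$. Hence $X'\setminus X$ is empty. So $\varphi$ is finite \'etale, and its fibre over $x$ is a single point. The locus in $Y$ where its degree is different from $1$ is closed, stable, and does not contain $x$. It is therefore empty.

\emph{Step 3: the cover.} We now have an equivariant morphism
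\[
P\longrightarrow\Spec C\longrightarrow Y\cong X\longrightarrow\GG/H
\]
under which $x\in\Spec C$ goes to the base point. The fibre $Q\subseteq P$ over the base point is an $H$-torsor over $U$ with $P=\GG\times^HQ$. Let $S=\Gamma(Q,\OO_Q)$. By \eqref{eq:induced}, $\Spec S$ is the fibre of $\Spec C$ over the base point, so it contains the $H$-fixed point $x$. Since $S^H=R$ is local, $H(k)$ acts transitively on the maximal ideals of $S$. Hence $S$ is local with closed point $x$.
\end{proof}

\subsection{Existence of the limit}

\begin{Theorem}\label{thm:dichotomy}
In Setting \ref{setting}, let $H\subseteq\GL(V)$ be the structure group of $M$.
\begin{enumerate}
\item If $H$ is finite and linearly reductive, then $a_q=\dim_k(\Sym^qV)^H$ for all $q$, and $s(M)=1/|H|$.
\item Otherwise $\sum_{q\leq N}a_q\leq b_N$ for all $N$, and $s(M)=0$.
\end{enumerate}
In particular, $s(M)>0$ if and only if $M$ has a local cover under a finite linearly reductive group scheme.
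\end{Theorem}

\begin{proof}
By \eqref{eq:sections} and Lemma \ref{lem:upper} we have $a_q\leq\tau_H(\Sym^qV)$. So (2) follows from Lemma \ref{lem:growth}. In case (1), Proposition \ref{prop:slice} gives an $H$-torsor $Q$ with $\Sym^qE=Q\times^H\Sym^qV$. The trivial summand $(\Sym^qV)^H$ then gives a free summand of $\Sym^qE$. Hence $a_q=\dim_k(\Sym^qV)^H$, and Lemma \ref{lem:hilbert} computes the limit. The last assertion follows from Proposition \ref{prop:slice} and Lemma \ref{lem:recognition}.
\end{proof}

\begin{Cor}\label{cor:existence}
Let $R$ be a Noetherian local domain containing a field, and let $M$ be a finitely generated module of positive rank. Then $s(M)$ exists, and it is $0$ or the reciprocal of a positive integer. The same holds for graded modules over positively graded domains. In particular, this applies to the differential and to the syzygy symmetric signature.
\end{Cor}

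\begin{proof}
By Lemma \ref{lem:pairing} it is enough to treat the local case. We may assume that $M$ is torsion-free. By Lemma \ref{lem:depthone} we may also assume that its free locus contains all primes of depth at most one. Write $\widehat R=\kappa[[t_1,\dots,t_n]]/I$, let $k$ be an algebraic closure of $\kappa$, and put $R'=k[[t_1,\dots,t_n]]/(I)$. The map $R\to R'$ is flat and local, and depth does not decrease along flat local maps. So $R'$, the module $M\otimes R'$ and the preimage of the free locus are as in Setting \ref{setting}. The numbers $a_q$ are unchanged by Lemma \ref{lem:pairing}, and Theorem \ref{thm:dichotomy} applies.
\end{proof}

\begin{Rem}
The bound in Theorem \ref{thm:dichotomy}(2) is an equality for $M=R^{r-1}\oplus L$, where $R$ is normal and $L$ has infinite order in the class group. In characteristic zero, Lemma \ref{lem:upper} shows that in both cases of the theorem $q\mapsto a_q$ is the Hilbert function of the finitely generated algebra $(\Sym V)^H$. So it is a quasi-polynomial for large $q$, which extends \cite[Remark 2.9]{BC19}.
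\end{Rem}

\begin{Ex}
Let $R$ be the coordinate ring of a smooth plane cubic $Y$, with $\chara k=0$, and let $M=\Syz^2_R(k)$. It is shown in \cite{BC17} that $s(M)\leq\frac12$ if the limit exists. We claim that $s(M)=\frac18$.

The module $M$ corresponds to the bundle $\mathcal F=\ker(\OO_Y^3\to\OO_Y(1))$, which has no non-zero sections. If $\mathcal F$ were decomposable, $\mathcal F^\vee$ would be a sum of two non-trivial globally generated line bundles, so its degree would be at least $4$ instead of $3$. Thus $\mathcal F$ is indecomposable of rank two and odd degree. By \cite{Ati57}, $\Sym^2\mathcal F\otimes\det\mathcal F^\vee$ is the sum of the three line bundles of order two. So $M$ has trivial determinant, and $\Sym^2(M)^{**}$ is the sum of the three non-trivial elements of a subgroup $(\mathbb Z/2)^2\subseteq\Cl(R)$.

Now pass to the completion and apply Lemma \ref{lem:upper}. It gives $H\subseteq\mathrm{SL}(V)$, and for $W=\Sym^2V$ it gives $W^H=0$ and $\dim\End(W)^H=\dim(\Sym^2W)^H=3$. Hence $W$ is a sum of three distinct characters of order two. So the image of $H$ in $\mathrm{PGL}(V)$ is a Klein four-group, and $H$ is the quaternion group of order $8$.
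\end{Ex}

Next we compare $s(M)$ with the F-signature. The following is a form of the transformation rule of Carvajal-Rojas \cite[Theorem B]{CR22}. We repeat the argument because $S$ is not known in advance to be a domain.

\begin{Prop}\label{prop:Fsig}
In Setting \ref{setting}, assume that $R$ is an F-finite strongly F-regular domain of characteristic $p$ and that $s(M)>0$. Let $S$ be a local $H$-cover for $M$. Then $S$ is strongly F-regular and $s_F(S)=|H|\,s_F(R)$. Hence $s_F(R)\leq s(M)$, with equality if and only if $S$ is regular.
\end{Prop}

\begin{proof}
Let $\rho\colon S\to R$ be the Reynolds operator. We have $\rho(1)=1$, and $\rho(\mm_S)\subseteq\mm$ because $\mm_S$ is $H$-stable. After a faithfully flat base change of $U$ trivializing the torsor, $\rho$ becomes the invariant integral of $k[H]$, which freely generates the $k[H]$-module $k[H]^\vee$. By \eqref{eq:sections}, $\rho$ is thus a basis of the $S$-module $\Hom_R(S,R)$.

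Let $L$ be a finitely generated $S$-module. By adjunction, $\varphi\mapsto\rho\varphi$ is a bijection $\Hom_S(L,S)\to\Hom_R(L,R)$. So an element of $L$ is sent to a unit by an $S$-linear form if and only if it is sent to a unit by an $R$-linear form. Lemma \ref{lem:pairing} gives $\frk_SL=\frk_RL$.

Take $L=F^e_*S$. By \cite[Theorem 4.11]{Tuc12}, $\frk_R(F^e_*S)/p^{e\dim R}$ tends to $\rank_R(S)\,s_F(R)=|H|\,s_F(R)>0$. In particular $S$ is F-split, hence reduced, and it is strongly F-regular by \cite{AL03}. Finally $s_F(S)\leq1$, with equality exactly when $S$ is regular \cite{HL02}.
\end{proof}

\section{Symmetric signature and quotient singularities}\label{sec:quotient}

From now on $R=\OO_{X,x}$ is the local ring of a closed point of a $k$-variety $X$ of dimension $d\geq1$, and $R^h$ is its Henselization. If $R$ is normal, we apply Section \ref{sec:modules} to $R^h$, its regular locus, and $M=\Omega_{R/k}\otimes R^h$. By Lemma \ref{lem:pairing} we have $\sd(R)=s(M)$.

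A finite subgroup of $\GL(d,k)$ is \emph{small} if no element other than the identity fixes a hyperplane pointwise. We call $R$ a \emph{tame quotient singularity} if $\widehat R\cong k[[t_1,\dots,t_d]]^G$ for a finite group $G\subseteq\GL(d,k)$ with $\chara k\nmid|G|$. By the Chevalley--Shephard--Todd theorem, $G$ can be taken small.

\subsection{Invariant rings and finite covers}

The first case of the next theorem is \cite[Theorem 2.8]{BC19}.

\begin{Theorem}\label{thm:quotient}
Let $G\subseteq\GL(d,k)$ be a finite small group and assume that $\widehat R\cong k[[t_1,\dots,t_d]]^G$. Then $\sd(R)=1/|G|$ if $\chara k\nmid|G|$, and $\sd(R)=0$ otherwise.
\end{Theorem}

\begin{proof}
Let $S=k[[t_1,\dots,t_d]]$, let $Q\subseteq\Spec S$ be the locus where $G$ acts freely, and let $U=Q/G$. The complement of $Q$ has codimension at least two, so $\Gamma(Q,\OO_Q)=S$. Since $Q\to U$ is \'etale, $U$ is regular, and $\Omega_{R/k}\otimes\widehat R$ pulls back equivariantly to $\OO_Q\otimes V$, where $V=\bigoplus k\,\dd t_i$. Hence $S$ is a local $G$-cover for this module. We conclude by Lemma \ref{lem:recognition} and Theorem \ref{thm:dichotomy}.
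\end{proof}

\begin{Prop}\label{prop:cover}
Assume that $\sd(R)>0$, and that $R$ is normal if $\chara k>0$. Then $R$ is normal, and there are a normal variety $Y$, finite and \'etale in codimension one over an \'etale neighbourhood of $x$, and a point $y\in Y$ above $x$, with the following properties.
\begin{enumerate}
\item A finite group $G$ with $\chara k\nmid|G|$ acts on $A=\OO_{Y,y}^h$, freely in codimension one, and $A^G=R^h$.
\item If $\chara k=0$, then $\Omega_Y^{**}$ is free. If $\chara k=p$, it is a direct sum of reflexive sheaves of rank one whose classes have $p$-power order.
\item If $\chara k=p$ and $R$ is strongly F-regular, then so is $A$.
\end{enumerate}
If $A$ is regular, then $R$ is a tame quotient singularity.
\end{Prop}

\begin{proof}
Let $\chara k=0$, and let $\pp$ be a prime with $\depth R_\pp\leq1$. By Lemma \ref{lem:depthone}, $\Omega_{R/k}$ modulo torsion is free at $\pp$, so $\Der_k(R_\pp)$ is free. In characteristic zero this implies that $R_\pp$ is normal \cite{Lip65}. Thus $R_\pp$ is a field or a discrete valuation ring, and $R$ is normal by Serre's criterion.

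In any characteristic, Theorem \ref{thm:dichotomy} now provides a local $H$-cover $S=\Gamma(Q,\OO_Q)$ of $R^h$ with $H$ finite and linearly reductive. Put $G=H/H^\circ$ and $A=S^{H^\circ}$. Then $Q'=Q/H^\circ$ is an \'etale $G$-torsor over the regular locus of $R^h$, and $A=\Gamma(Q',\OO_{Q'})$. As $A$ is local, the regular scheme $Q'$ is connected, so $A$ is a normal domain. We have $\Omega_{Q'}=Q\times^{H^\circ}V$. The group $H^\circ$ is trivial in characteristic zero, and diagonalizable of $p$-power order in characteristic $p$. So $\Omega_{Q'}$ is free in the first case, and a sum of line bundles of $p$-power order in the second.

These data are defined over some \'etale neighbourhood of $x$. After shrinking it, we get $Y$ with (1) and (2). For (3), note that $A$ is a direct summand of $S$, which is strongly F-regular by Proposition \ref{prop:Fsig}. Finally, if $A$ is regular, then the action of $G$ on $\widehat A$ can be linearized, because $|G|$ is invertible in $k$.
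\end{proof}

\begin{Cor}\label{cor:char0}
Let $\chara k=0$. Then $\sd(R)>0$ if and only if $R^h=A^G$, where $A$ is the Henselization of a normal variety at a closed point, $\Der_k(A)$ is free, and $G$ is a finite group acting freely in codimension one.
\end{Cor}

\begin{proof}
One implication is Proposition \ref{prop:cover}. For the other, choose a basis of $\Omega_{A/k}^{**}$ spanning a $G$-stable $k$-subspace $V$. Then $\Sym^q(\Omega_{R^h/k})^{**}=(A\otimes\Sym^qV)^G$ has the free summand $R^h\otimes(\Sym^qV)^G$. Now apply Lemma \ref{lem:hilbert} to the image of $G$ in $\GL(V)$.
\end{proof}

\subsection{A smoothness criterion in positive characteristic}

The proof of the next proposition uses a splitting of the Cartier operator, in the manner of Mehta and Srinivas \cite{MS87}. Depth conditions were used to control this operator on singular varieties by Kawakami \cite{Kaw22}.

We recall the facts we need; see \cite[\S7.1]{Kat72}. Let $U$ be a smooth variety of characteristic $p$, or a limit of such varieties along affine \'etale maps. Let $\mathcal B\subseteq\mathcal Z\subseteq F_*\Omega_U$ be the sheaves of locally exact and of closed $1$-forms. There are exact sequences of $\OO_U$-modules
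\begin{equation}\label{eq:cartier}
0\to\OO_U\to F_*\OO_U\to\mathcal B\to0,\qquad 0\to\mathcal B\to\mathcal Z\xrightarrow{\ \Car\ }\Omega_U\to0 .
\end{equation}
A closed form $\eta$ satisfies $\Car\eta=\eta$ if and only if, Zariski locally, $\eta=\dlog u$ for a unit $u$. For a closed form $\eta$ and a derivation $\theta$ we have Cartier's formula
\begin{equation}\label{eq:formula}
\big((\Car\eta)(\theta)\big)^p=\eta(\theta^p)-\theta^{p-1}\big(\eta(\theta)\big).
\end{equation}

\begin{Prop}\label{prop:LZp}
Let $(A,\nn)$ be the Henselization of a $k$-variety of characteristic $p$ at a closed point. Assume that $A$ is strongly F-regular and regular in codimension two. If $\Omega_{A/k}^{**}$ is free, or more generally a direct sum of reflexive modules of rank one and of $p$-power order in $\Cl(A)$, then $A$ is regular.
\end{Prop}

\begin{proof}
Let $U$ be the regular locus of $\Spec A$, so that $\Cl(A)=\Pic U$. Put $\Phi=\Gamma(U,\Omega_U)=\Omega_{A/k}^{**}$ and $d=\dim A$.

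\emph{Step 1: $\HH^1(U,L)=0$ for every line bundle $L$ of finite order.} By strong F-regularity, for large $e$ the sheaf $\OO_U$ is a summand of $F^e_*L^j$ for each of the finitely many powers $L^j$. Taking $j=-p^e$ and tensoring with $L$, we see that $L$ is a summand of $F^e_*\OO_U$. Moreover $\HH^1(U,\OO_U)=0$, because $A$ is Cohen--Macaulay and the complement of $U$ has codimension at least three.

\emph{Step 2: splitting the Cartier operator.} The first sequence in \eqref{eq:cartier} splits. So $\mathcal B\otimes L$ is a summand of $F_*L^p$, and $\HH^1(U,\mathcal B\otimes L)=0$ for every $L$ of finite order. Since $\Omega_U$ is a sum of such line bundles, the groups $\HH^1(U,\mathcal B)$, $\HH^1(U,\Omega_U)$ and $\Ext^1_U(\Omega_U,\mathcal B)$ vanish. Hence $\HH^1(U,\mathcal Z)=0$, and $\Car$ has an $\OO_U$-linear section. On global sections, this is an additive map $\xi\colon\Phi\to\Phi$ such that
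\[
\xi(a\omega)=a^p\xi(\omega),\qquad\dd(\xi\omega)=0,\qquad\Car(\xi\omega)=\omega .
\]
Choose a minimal surjection $A^m\to\Phi$ and lift $\xi$ to a $p$-linear endomorphism $\tilde\xi$ of $A^m$. Then $\tilde\xi-1$ defines an \'etale endomorphism of the additive group $\mathbb A^m_A$. It is surjective on the $k$-points of the closed fibre, and solutions lift to $A$ by Hensel's lemma. It follows that $\xi-1$ is surjective on $\Phi$, and that every $\xi$-fixed vector of $\Phi/\nn\Phi$ lifts to a $\xi$-fixed element of $\Phi$.

\emph{Step 3: $\Pic U$ has no $p$-torsion.} Let $(g_{ij})$ be a cocycle of units on an affine covering of $U$. Since $\HH^1(U,\mathcal Z)=0$, there are closed forms $\eta_i$ with $\dlog g_{ij}=\eta_i-\eta_j$. The forms $\eta_i-\Car\eta_i$ glue to an element of $\Phi$, which we write as $\xi\alpha-\alpha$. Then the closed forms $\eta_i-\xi\alpha$ are fixed by $\Car$. After refining the covering, $\eta_i-\xi\alpha=\dlog u_i$ for units $u_i$. Now $g_{ij}u_j/u_i$ has zero differential, so it is a $p$-th power, and its $p$-th roots form a cocycle. Thus $\Pic U$ is $p$-divisible.

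If $\Pic U$ had an element of order $p$, it would therefore have elements of order $p^e$ for all $e$. But the orders of torsion elements of $\Cl(A)$ are bounded by $1/s_F(A)$ \cite[Theorem F]{CR22}. This proves the claim. In particular $\Phi$ is free.

\emph{Step 4: a $\xi$-fixed form $\eta\in\Phi$ is $\dlog u$ for a unit $u\in A$.} Such a form is closed and fixed by $\Car$, so locally $\eta=\dlog u_i$. Then $u_i/u_j=h_{ij}^p$ for a cocycle $(h_{ij})$ whose class is killed by $p$. By Step 3 we have $h_{ij}=v_i/v_j$ with units $v_i$. The functions $u_i/v_i^p$ glue to the required unit.

\emph{Step 5: a derivation $\theta$ with $\theta(A)\subseteq\nn$ lies in $\nn\Der_k(A)$.} Let $\omega\in\Phi$. Formula \eqref{eq:formula} for $\eta=\xi\omega$ gives $\omega(\theta)^p\equiv(\xi\omega)(\theta^p)$ modulo $\nn$. The derivation $\theta^p$ also takes values in $\nn$, so by iteration
\[
\omega(\theta)^{p^e}\equiv(\xi^e\omega)(\theta^{p^e})\pmod\nn .
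\]
Since $k$ is algebraically closed, for large $e$ the image of $\xi^e$ on $\Phi/\nn\Phi$ is spanned by fixed vectors. By Steps 2 and 4, $\xi^e\omega$ is then congruent modulo $\nn\Phi$ to a $k$-linear combination of forms $\dlog u$ with $u\in A^\times$. As $\theta^{p^e}(u)/u\in\nn$, we obtain $\omega(\theta)\in\nn$. This holds for every $\omega$ in the free module $\Phi$, whose dual is $\Der_k(A)$. The claim follows.

\emph{Step 6: conclusion.} By Step 5 the map $\Der_k(A)\otimes k\to(\nn/\nn^2)^\vee$ is injective. So there are $t_1,\dots,t_d\in\nn$ and derivations $\partial_1,\dots,\partial_d$ of $A$ with $\partial_it_j=\delta_{ij}$. The $t_j$ form a $p$-basis of the fraction field $K$ of $A$. Write $a\in A$ as $\sum c_\nu t^\nu$ with $c_\nu\in K^p$ and $0\leq\nu_j<p$. Applying the operators $\partial^\nu$ and using descending induction on $|\nu|$, we find $c_\nu\in A\cap K^p=A^p$. Thus $A$ is free over $A^p$, and it is regular by Kunz's theorem \cite{Kun69}.
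\end{proof}

\subsection{Rings with positive differential symmetric signature}

In characteristic zero we use the following known cases of the Lipman--Zariski problem. The last two are usually stated over $\mathbb C$, and they hold over $k$ by the Lefschetz principle.

\begin{Theorem}\label{thm:LZ}
Let $\chara k=0$.
\begin{enumerate}
\item \textup{(Hochster \cite{Hoc77})} A positively graded domain whose module of derivations is free at the irrelevant ideal is a polynomial ring.
\item \textup{(Druel \cite{Dru14}, Graf--Kov\'acs \cite{GK14})} A log canonical variety with locally free tangent sheaf is smooth.
\item \textup{(Flenner \cite{Fle88})} A normal variety with locally free tangent sheaf is smooth if its singular locus has codimension at least three.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:main}
Let $R=\OO_{X,x}$, and assume one of the following.
\begin{itemize}
\item[(a)] $\chara k=0$, $X=\Spec T$ for a positively graded domain $T$, and $x$ is the vertex.
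\item[(b)] $\chara k=0$, and $X$ is log canonical outside a closed subset $Z$ of codimension at least three.
\item[(c)] $\chara k=p$, $R$ is strongly F-regular, and $X$ has tame quotient singularities at all closed points outside a closed subset $Z$ of codimension at least three.
\end{itemize}
Then $\sd(R)=1/|G|$ if $R$ is a tame quotient singularity with small group $G$, and $\sd(R)=0$ otherwise. In case \textup{(a)}, the signature is positive if and only if $T\cong k[t_1,\dots,t_d]^G$, where the variables have positive degrees and $G$ is a finite small group of linear automorphisms preserving the grading.
\end{Theorem}

\begin{proof}
The limit exists by Corollary \ref{cor:existence}, and Theorem \ref{thm:quotient} gives its value for quotient singularities. So assume that $\sd(R)>0$, and let $Y$, $A$ and $G$ be as in Proposition \ref{prop:cover}. We have to show that $A$ is regular.

\emph{Case} (a). The Euler derivation $\delta$ of $T$ extends to $\widehat R$, and then uniquely to the fraction field of $\widehat A$. The extension commutes with $G$. It preserves $\widehat A$, because this ring is normal and \'etale over $\widehat R$ in codimension one.

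Let $z_1,\dots,z_d$ be a homogeneous system of parameters of $T$, and let $I=(z_1,\dots,z_d)\widehat A$. Then $\delta(I)\subseteq I$. Let $\Lambda\subset k$ be the finite set of eigenvalues of $\delta$ on $\widehat A/I$. The eigenvalues on $I^n/I^{n+1}$ lie in $\Lambda+\mathbb Z_{\geq n}$, so each $\lambda\in k$ occurs for only finitely many $n$. Passing to the limit over the quotients $\widehat A/I^n$, we obtain
\[
\widehat A=\prod_\lambda A_\lambda,\qquad A_\lambda A_\mu\subseteq A_{\lambda+\mu},
\]
where the generalized eigenspaces $A_\lambda$ of $\delta$ are finite-dimensional.

If $A_\lambda\neq0$, then all positive multiples of $\lambda$ lie in $\Lambda+\mathbb N$, because $\widehat A$ is a domain. Two of them differ by an integer, so $\lambda$ is rational. They are bounded below, so $\lambda\geq0$. The denominators are bounded since $\Lambda$ is finite. Moreover $A_0$ is a finite-dimensional domain, so $A_0=k$.

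Generalized eigenvectors lifting a basis of $\widehat A/I$ generate $\widehat A$ as a module over $k[[z_1,\dots,z_d]]$. Taking homogeneous components, we see that they generate $A'=\bigoplus_\lambda A_\lambda$ over $k[z_1,\dots,z_d]$. So, up to rescaling the degrees, $A'$ is a positively graded domain with completion $\widehat A$. Derivation modules commute with completion at a closed point of a variety. Hence $\Der_k(A')$ is free at the irrelevant ideal, and $A'$ is a polynomial ring by Theorem \ref{thm:LZ}(1). In particular $A$ is regular.

The group $G$ preserves the grading of $A'$, and $(A')^G=T$. A basis of a graded $G$-stable complement of $(A'_+)^2$ in $A'_+$ gives variables, of positive rational degrees, on which $G$ acts linearly. The action is free in codimension one, so $G$ is small.

\emph{Case} (b). The preimage $Z'\subseteq Y$ of $Z$ has codimension at least three. Since $Y\to X$ is \'etale in codimension one, $Y\setminus Z'$ is log canonical \cite[Proposition 5.20]{KM98}. The tangent sheaf of $Y$ is free. So $Y\setminus Z'$ is smooth by Theorem \ref{thm:LZ}(2), and then $Y$ is smooth by Theorem \ref{thm:LZ}(3).

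\emph{Case} (c). Let $y'\in Y$ be a closed point whose image $x'$ is not in $Z$, and write $\widehat\OO_{X,x'}=k[[t_1,\dots,t_d]]^{G'}$ with $G'$ small and of order prime to $p$. The ring $\widehat\OO_{Y,y'}$ is a finite normal extension, \'etale in codimension one. By purity of the branch locus it is $k[[t_1,\dots,t_d]]^{G''}$ for a subgroup $G''\subseteq G'$. Its class group is killed by $|G''|$, so it has no $p$-torsion. By Proposition \ref{prop:cover}(2), $\Omega_Y^{**}$ is free at $y'$. Thus $1=\sd(\OO_{Y,y'})=1/|G''|$, and $Y$ is smooth at $y'$.

It follows that $A$ is regular in codimension two. It is strongly F-regular by Proposition \ref{prop:cover}(3), so it is regular by Proposition \ref{prop:LZp}.
\end{proof}

\begin{Rem}
Every tame quotient singularity satisfies (b) or (c) after shrinking $X$. So these conditions, together with $\sd(R)>0$, characterize tame quotient singularities.

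In \cite[Section 8]{BJNB19} it is expected that, under suitable conditions, $\sd$ is a lower bound for the differential signature. Both invariants are $1/|G|$ for invariant rings of small groups in characteristic zero \cite[Theorem 7.1]{BJNB19}. Hence case (a) proves this inequality for all positively graded domains of characteristic zero.
\end{Rem}

In positive characteristic, the agreement with the F-signature found in \cite{BC19} is special to quotients, even without any condition in codimension two.

\begin{Cor}
Let $\chara k=p$. If $\sd(R)>0$, then $s_F(R)\leq\sd(R)$. If $s_F(R)=\sd(R)>0$, then $\widehat R\cong k[[t_1,\dots,t_d]]^H$ for a linear action of a finite linearly reductive group scheme $H$, and the common value is $1/|H|$.
\end{Cor}

\begin{proof}
We may assume that $s_F(R)>0$, so that $R$ and $R^h$ are strongly F-regular. Proposition \ref{prop:Fsig} gives the inequality. In the case of equality the local cover $S$ is regular. Since $H$ is linearly reductive and fixes the closed point, its action on $\widehat S$ can be linearized.
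\end{proof}

\section{Symmetric signature of complete intersections}\label{sec:ci}

The next theorem extends \cite[Theorem 3.7(2)]{BC19}. It needs no grading and no assumption on the characteristic, and the singularity need not be isolated.

\begin{Theorem}\label{thm:ci}
Let $R=\OO_{X,x}$ be a complete intersection which is regular in codimension two but not regular. Then $\sd(R)=0$.
\end{Theorem}

\begin{proof}
The ring $R$ is normal. Near $x$, the variety $X$ is defined in some $\mathbb A^n_k$ by $c=n-d$ equations. On the regular locus $U$ of $\Spec R^h$, their Jacobian matrix gives an exact sequence of vector bundles
\[
0\to\OO_U^c\to\OO_U^n\to\Omega_U\to0 .
\]
Suppose that $\sd(R)>0$, and let $S=\Gamma(Q,\OO_Q)$ be a local cover. The pull-back of $\Omega_U$ to $Q$ is free. Taking sections over $Q$, we get a complex
\begin{equation}\label{eq:complex}
0\to S^c\to S^n\to S^d\to0
\end{equation}
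which is exact at all points of $Q$.

Assume that it is not exact, and let $\mathfrak q$ be a minimal prime of the support of its homology. The New Intersection Theorem \cite[\S9.4]{BH98} says that a non-exact complex of finite free modules with homology of finite length has length at least the dimension of the local ring. So $\height\mathfrak q\leq2$. On the other hand, $S$ is finite and torsion-free over the normal domain $R^h$, and $\mathfrak q\cap R^h\notin U$. By going-down, $\height\mathfrak q=\height(\mathfrak q\cap R^h)\geq3$, a contradiction.

Hence \eqref{eq:complex} is exact, and therefore split. So the Jacobian matrix has rank $c$ at $x$, and $R$ is regular, contrary to the hypothesis.
\end{proof}

Kleinian singularities show that regularity in codimension two cannot be dropped. We close with an application of Theorem \ref{thm:main} and with examples concerning its hypotheses.

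\begin{Ex}
Let $\chara k=0$, let $L$ be an ample line bundle on a smooth projective variety $Y$ of dimension $n\geq1$, and let $T=\bigoplus_{j\geq0}\Gamma(Y,L^j)$. If $\sd(T)>0$, then by Theorem \ref{thm:main}(a) the variety $Y$ is a finite quotient of a weighted projective space, hence a finite image of $\mathbb P^n$. By a theorem of Lazarsfeld \cite{Laz84}, such a smooth variety is $\mathbb P^n$. So $\sd(T)=1/m$ if $(Y,L)\cong(\mathbb P^n,\OO(m))$, and $\sd(T)=0$ for all other pairs $(Y,L)$.
\end{Ex}

\begin{Ex}
Let $\chara k=p$. The ring $k[x,y,z]/(xy-z^p)$, considered by Lipman \cite{Lip65}, is graded, singular and strongly F-regular. Its derivation module is free on $x\partial_x-y\partial_y$ and $\partial_z$, so its differential symmetric signature is $1$. Hence case (a) does not extend to positive characteristic, and the condition in codimension two is needed in (c).

Strong F-regularity is needed in (c) as well. Let $Y$ be an abelian variety of dimension at least two, let $L$ be the $p$-th power of an ample line bundle, and let $T$ be its section ring. The transition functions of $L$ can be chosen to be $p$-th powers. So the logarithmic differentials of the local fibre coordinates glue to a form on the punctured cone. Together with the invariant forms of $Y$, it trivializes the cotangent bundle. Thus $T$ is an isolated singularity of dimension at least three with $\sd(T)=1$.
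\end{Ex}

\begin{Ex}
Let $\chara k=0$. By Corollary \ref{cor:char0}, the conclusion of Theorem \ref{thm:main} holds for all singularities of dimension $d$ if and only if every normal variety of dimension $d$ with free tangent sheaf is smooth. The preprint \cite{OAI26} constructs a singular normal complex surface with free tangent sheaf. Granting that result, the singular point has signature $1$, so hypotheses (a) and (b) cannot simply be removed.
\end{Ex}

\end{document}
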